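\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,url}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheoremstyle{pgstyle}{}{}{}{}{}{.}{ }{\textbf{\thmnumber{#2}}\thmnote{ (#3)}}
\theoremstyle{pgstyle}
\newtheorem{pg}[subsection]{}

\newcommand{\ms}[1]{\mathscr{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\H{\mathrm{H}}
\def\OO{\mathcal{O}}

\begin{document}
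\title[Brauer groups of moduli stacks over $\Z$]{The Brauer groups of the moduli stacks of hypersurfaces and of hyperelliptic curves over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Brauer group of the moduli stack of smooth hypersurfaces of degree $d\ge 3$ and any positive dimension, over $\Z$ and over every ring of $S$-integers in a number field. We do the same for hyperelliptic curves of every genus, and find in particular that $\Br\ms{M}_{2,\Z}=0$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

Fix integers $n\ge1$ and $d\ge3$ with $(n,d)\ne(1,3)$, and let $\ms{X}_{n,d}$ be the moduli stack over $\Z$ of smooth hypersurfaces of degree $d$ in $\PP^n$, taken up to the action of $\PGL_{n+1}$. For $g\ge2$, let $\ms{H}_g$ be the moduli stack over $\Z$ of smooth hyperelliptic curves of genus $g$, so that $\ms{H}_2=\ms{M}_2$. A further subscript $R$ indicates base change to a ring $R$, and $\Br$ stands for $\H^2_{\text{\'et}}(-,\G_m)$.

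Antieau and Meier \cite{AM20} proved that $\Br\ms{M}_{1,1,\Z}=0$, and Shin \cite{Shi19} showed that $\ms{M}_{1,1}$ nevertheless has a nonzero Brauer class over $\overline{\F}_2$. Bartling and Ito \cite{BI24} proved that the proper stacks $\overline{\ms{M}}_{g,\Z}$ have trivial Brauer group. For the stacks considered here, the earlier computations are over fields. Di Lorenzo and Pirisi found the part of $\Br\ms{H}_{g,k}$ prime to the characteristic for every field $k$ of characteristic not $2$ \cite{DLP21}, and they showed that $\Br\ms{X}_{2,d,k}=\Z/(\gcd(6,d))$ when $d\ge4$ and $k$ is algebraically closed of characteristic prime to $6d$ \cite{DLP24}. Hartlieb and Pi \cite{HP26} study the related question for smooth loci in linear systems. To pass to $\Z$ one has to decide which classes extend over the primes excluded in these results, above all over $2$. We carry this out in all dimensions.

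\begin{theorem}\label{thm-Z}
Set $e:=\gcd(n+1,d)$. Then
\[
\Br\ms{X}_{n,d,\Z}\simeq\begin{cases}\Z/(e)&\text{if $n$ is even,}\\ \Z/(e)\oplus\Z/(2)\oplus\Z/(2)&\text{if $n$ is odd.}\end{cases}
\]
\end{theorem}

More generally, let $K$ be a number field and let $R=\OO_{K,S}$, where $S$ is a finite set of finite places. Set $m:=e(d-1)^n$. If $n$ is even, put $\Gamma(R):=\H^1_{\text{\'et}}(R,\Z/(m))$. If $n$ is odd, let $\Gamma(R)\subseteq\H^1(K,\Z/(m))$ consist of the characters which are unramified at the primes of $R$ not dividing $2$ and which, at each prime $v\mid2$ of $R$, vanish on the subgroup $(\OO_v^\times)^2(1+4\OO_v)$ under local reciprocity.

\begin{theorem}\label{thm-R}
There is an isomorphism
\[
\Br\ms{X}_{n,d,R}\simeq\Br R\oplus\Z/(e)\oplus\Gamma(R)\oplus(\Z/(2))^{\oplus\sigma},
\]
where $\sigma=1$ if $n$ is odd, or if $d$ is even and $2\in R^\times$, and $\sigma=0$ in all other cases.
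\end{theorem}

The last summand comes from the spin double cover of a finite orthogonal group. Over $K$ it is present whenever $(n+1)d$ is even. We prove that it extends over the primes above $2$ for hypersurfaces of even dimension, and that in odd dimension no correction by other classes makes it extend. As in \cite{AM20}, extension is ruled out by evaluating classes at integral points over local fields; see \cite{BN23} for the general relation between evaluation and wild ramification. We do not compute the value at any particular hypersurface. Instead we sum over zero-cycles on lines in the space of forms, which reduces the question to the shape of the discriminant near a single point.

The same method handles hyperelliptic curves.

\begin{theorem}\label{thm-H}
Let $R$ be as above, and let $\sigma$ be $1$ if $2\in R^\times$ and $0$ otherwise. Then
\[
\Br\ms{H}_{g,R}\simeq\Br R\oplus(\Z/(2))^{\oplus\sigma}\oplus
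\begin{cases}\H^1_{\text{\'et}}(R,\Z/(4g+2))&\text{if $g$ is even,}\\
\H^1_{\text{\'et}}(R,\Z/(8g+4))\oplus\Z/(2)&\text{if $g$ is odd.}\end{cases}
\]
In particular $\Br\ms{H}_{g,\Z}$ is $0$ for even $g$ and $\Z/(2)$ for odd $g$, and $\Br\ms{M}_{2,\Z}=0$.
\end{theorem}

The paper is arranged in the following way.

Section \ref{sec-gen} shows that extending a Brauer class is a local problem on $\Spec R$, and sets up the two constructions of classes that we need.

Section \ref{sec-prelim} presents our stacks as quotients of discriminant complements, and finds points where the discriminant has normal crossings over $\Z$.

Section \ref{sec-zero} computes the Brauer groups over a field of characteristic $0$. We work first on the space of smooth forms, by means of residues, and then descend to the quotient.

Section \ref{sec-lines} derives a necessary condition for a class to extend over a prime.

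Sections \ref{sec-odd} and \ref{sec-two} apply this condition in odd and in even residue characteristic respectively, and the three theorems are proved at the end of Section \ref{sec-two}. The singular forms used along the way are constructed in Appendix \ref{sec-app}.

\section{Brauer classes on stacks over number rings}\label{sec-gen}

In this section $R=\OO_{K,S}$, and $\ms{Y}$ is a smooth algebraic stack of finite type over $R$ with affine diagonal.

\begin{definition}
A class $\alpha\in\Br\ms{Y}_K$ \emph{extends at} a closed point $v\in\Spec R$ if it comes from $\Br\ms{Y}_T$ for some open neighbourhood $T$ of $v$.
\end{definition}

\begin{lemma}\label{lem-local}
The map $\Br\ms{Y}\to\Br\ms{Y}_K$ is injective. Its image consists of the classes which extend at every closed point of $\Spec R$.
\end{lemma}

\begin{proof}
(Compare \cite[2.5]{AM20}.) A $\G_m$-gerbe $\ms{G}\to\ms{Y}$ is trivial if and only if it carries a $1$-twisted line bundle. Such a line bundle on $\ms{G}_K$ extends to a $1$-twisted coherent sheaf on $\ms{G}$. The double dual of this sheaf is invertible because $\ms{G}$ is regular. This proves injectivity, over $\Spec R$ and over each of its nonempty open subschemes. Local extensions of a class therefore agree on overlaps, and they glue by the Mayer--Vietoris sequence.
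\end{proof}

\begin{pg}[Cyclic classes]\label{pg-cyclic}
A line bundle on $\ms{Y}$ together with a trivialization of its $m$th power defines a class $\delta\in\H^1_{\mathrm{fppf}}(\ms{Y},\mu_m)$. For $\chi\in\H^1(\ms{Y},\Z/(m))$ we write $(\chi,\delta)$ for the image of $\chi\cup\delta$ in $\H^2_{\mathrm{fppf}}(\ms{Y},\G_m)$, which equals $\Br\ms{Y}$ by \cite[11.7]{Gro68}. If $\chi\in\H^1(K,\Z/(m))$ is unramified at $v$, then the class $(\chi,\delta)\in\Br\ms{Y}_K$ extends at $v$.

We regard $\H^1(K,\Z/(m))$ as the $m$-torsion of $\H^1(K,\Q/\Z)$, and write $(a)$ for the quadratic character attached to $\sqrt a$. A character of the Galois group of a local field $F$ is also viewed as a character of $F^\times$, by $\chi(a):=\inv_F(\chi,a)$. It is unramified exactly when it vanishes on units, and restricting it to a finite extension amounts to composing it with the norm \cite[XI, XIV]{Ser79}.
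\end{pg}

\begin{pg}[Stiefel--Whitney classes]\label{pg-sw}
Let $\ell$ be an odd prime and $E$ a nondegenerate quadratic space over $\F_\ell$. The Pin group of $E\otimes\overline{\F}_\ell$ gives a central extension of the finite group $\mathrm{O}(E)$ by $\Z/(2)$. Pulling back its class, we attach to each orthogonal $\F_\ell$-local system $\ms{E}$ on a connected stack a class $w(\ms{E})$ in $\H^2_{\text{\'et}}(-,\Z/(2))$. Such classes are studied in \cite{Ser84} for permutation representations and in \cite{Sai13} for $\ell$-adic cohomology.

Let $s_1,s_2$ be the reflections in two orthogonal anisotropic vectors. Their lifts to the Pin group anticommute, since orthogonal vectors anticommute in the Clifford algebra. If $\dim E$ is odd, then $-1$ lifts to a central element of the Clifford algebra, so the lifts of $-s_1$ and $-s_2$ anticommute as well.
\end{pg}

\section{Preliminaries on discriminants}\label{sec-prelim}

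\begin{pg}[Hypersurfaces]\label{pg-hyp}
Let $V$ be the affine space over $\Z$ of forms of degree $d$ in $x_0,\dots,x_n$, and let $U\subset V$ be the open subscheme of forms which define smooth hypersurfaces. By \cite{Dem12} or \cite[\S2]{Sai12}, $U$ is the nonvanishing locus of a primitive polynomial $\Delta\in\Z[V]$, unique up to sign, which is irreducible over $\overline{\Q}$ and satisfies
\[
\Delta(f\circ A)=\det(A)^{d(d-1)^n}\Delta(f)\qquad(A\in\GL_{n+1}).
\]
For a divisor $r$ of $d$, set
\[
G_r:=\GL_{n+1}/\mu_r,\qquad e:=\gcd(n+1,r),\qquad m:=e\cdot\tfrac dr\cdot(d-1)^n .
\]
The character group of $G_r$ is generated by $\psi:=\det^{r/e}$, and $\Delta$ is a semi-invariant of weight $\psi^m$. Hence $\Delta$ defines a class $\delta\in\H^1_{\mathrm{fppf}}([U/G_r],\mu_m)$. The projection $G_r\to\PGL_{n+1}$ defines a Severi--Brauer scheme over $[U/G_r]$, whose Brauer class we call $\gamma$.

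For $r=d$ we have $[U/G_d]=\ms{X}_{n,d}$, and $e$, $m$ are the integers of the introduction.
\end{pg}

\begin{pg}[Hyperelliptic curves]\label{pg-ell}
Take $(n,d,r)=(1,2g+2,g+1)$, so that $e=\gcd(2,g+1)$ and $m=e(4g+2)$. Arsie and Vistoli \cite[\S4]{AV04} show that
\[
\ms{H}_{g,\Z[1/2]}\simeq[U/G_{g+1}]_{\Z[1/2]}.
\]
The stack $\ms{H}_g$ is smooth over all of $\Z$ \cite{LL78}. Let $V'$ be the affine space of pairs $(h,f)$ of binary forms of degrees $g+1$ and $2g+2$. The polynomial
\[
\Delta':=2^{-4(g+1)}\Delta(h^2+4f)
\]
has integer coefficients, and its nonvanishing locus $U'$ is the locus where the curve $y^2+hy=f$ is smooth \cite[\S2]{Liu96}. The morphism $U'\to\ms{H}_g$ is surjective, so the fibres of $\ms{H}_g$ over $\Z$ are irreducible. Over $\Z[1/2]$, the map $(h,f)\mapsto h^2+4f$ identifies $V'$ with $V\times\A^{g+2}$.

The class $\gamma$ extends to $\ms{H}_g$, since it is the class of the quotient of the universal curve by the hyperelliptic involution. The line bundle underlying $\delta$ also extends, and the divisor of the trivialization of its $m$th power is then a multiple of the fibre at $2$. We rescale the trivialization by a power of $2$ to obtain a class in $\H^1_{\mathrm{fppf}}(\ms{H}_g,\mu_m)$. On $\ms{H}_g$, the letter $\delta$ will always mean this class.
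\end{pg}

We call a singular point of a hypersurface a \emph{node} if the Hessian matrix of an affine equation is invertible there. In characteristic $2$ this forces the number of affine variables to be even.

\begin{definition}
Let $P$ be a polynomial on an affine space $W$ over $\Z$. We say that $P$ has a \emph{crossing in characteristic $p$} if there are an \'etale morphism $T\to W$ and a smooth morphism $(s,t):T\to\A^2_\Z$ such that $P|_T=st$ and the locus $s=t=0$ has a point of characteristic $p$.
\end{definition}

\begin{lemma}\label{lem-crossing}
The polynomial $\Delta$ has a crossing in characteristic $p$, unless $p=2$ and $n$ is odd. The polynomial $\Delta'$ has a crossing in characteristic $2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-two-nodes} there is a form $f_0$ over $\overline{\F}_p$ whose singular locus consists of two nodes. Let $A$ be the strict henselization of $V$ at $f_0$. In an affine chart around either node, the critical locus of the universal equation is \'etale over $A$ at the node, so it gives a section over $\Spec A$. Let $s,t\in A$ be the values of the equation along these two sections. At $f_0$, the differentials $ds$ and $dt$ are the evaluation maps at the two nodes, which are linearly independent. The singular locus of the universal hypersurface is proper over $A$, so $\Delta$ and $st$ have the same zero set. Now $\Delta$ is squarefree in the factorial ring $A$, being primitive and reduced over $\Q$. Hence $\Delta=st$ up to a unit, which we absorb into $s$.

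The same argument applies to $\Delta'$, given a curve $y^2+hy=f$ over $\overline{\F}_2$ whose singular locus consists of two nodes lying over distinct points of $\PP^1$. Take $h$ separable and $f=hu$. The singular points are the points $y=h=u=0$, and they are nodes since the Hessian determinant is $(h')^2$. It suffices to choose $u$ vanishing at exactly two roots of $h$.
\end{proof}

The first paragraph of this proof also shows that, in characteristic $0$, the divisor of $\Delta$ has two smooth transverse branches at any form whose singular locus consists of two nodes.

\section{The case of a field of characteristic $0$}\label{sec-zero}

Throughout this section $K$ is an arbitrary field of characteristic $0$. The result, Proposition \ref{prop-field}, recovers the characteristic $0$ cases of the computations in \cite{DLP21} and \cite{DLP24} quoted above. The residue argument is of the kind introduced by Artin and Mumford \cite{AM72}.

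\begin{pg}[The incidence variety]\label{pg-incidence}
Let $D\subset V_K$ be the divisor of $\Delta$, and let $I\subset V_K\times\PP^n$ be the variety of pairs $(f,x)$ such that $f$ is singular at $x$. It is a vector bundle over $\PP^n$, so $I_{\overline K}$ is simply connected and its Picard group is freely generated by the hyperplane class $H$. Since $I$ is cut out by the $n+1$ partial derivatives, its canonical class is
\begin{equation}\label{eqn-canonical}
K_I=(n+1)(d-2)H .
\end{equation}
Let $\nu:I\to D$ be the projection. Let $B\subset I$ be the closure of the set of pairs $(f,x)$ for which $f$ has a second singular point $y\ne x$. As $d\ge3$, singularity at two distinct points imposes $2(n+1)$ independent conditions. The triples $(f,x,y)$ therefore form a vector bundle of dimension $\dim V_K-2$ over the complement of the diagonal in $\PP^n\times\PP^n$. By Lemma \ref{lem-two-nodes}, $B$ is a geometrically irreducible divisor in $I$, it is the whole preimage of the generic point of $\nu(B)$, and $B\to\nu(B)$ has degree $2$.

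It follows that $\nu$ is birational and that, away from a subset of codimension $2$ in $I$, it is the normalization of $D$. If $Z\ne B$ is a prime divisor of $I_{\overline K}$, then a general form in $\nu(Z)$ has only one singular point. Thus $D$ is geometrically unibranch at the generic point of $\nu(Z)$, and $Z\to\nu(Z)$ is birational.

For $\alpha\in\Br U_K$, let $\partial\alpha\in\H^1(K(I),\Q/\Z)$ be the residue of $\alpha$ along $D$, and let $\rho(\alpha)\in\Q/\Z(-1)$ be the residue of $(\partial\alpha)_{\overline K}$ along $B_{\overline K}$.
\end{pg}

\begin{lemma}\label{lem-upper}
The kernel of $\rho$ is $\Br K\oplus\H^1(K,\Q/\Z)$, where the second summand is embedded by $\chi\mapsto(\chi,\Delta)$. Moreover $2\rho=0$, and $\rho=0$ if $(n+1)d$ is odd.
\end{lemma}

\begin{proof}
Put $\theta:=(\partial\alpha)_{\overline K}$. The composite of two consecutive maps in the Bloch--Ogus complex of $V_{\overline K}$ is zero \cite{BO74}. At the generic point of $\nu(Z)$, for $Z\ne B$, this says that $\theta$ is unramified along $Z$. At the generic point of $\nu(B)$ it says that $2\rho(\alpha)=0$.

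If $\rho(\alpha)=0$, then $\theta$ is unramified on $I_{\overline K}$ and hence zero. So $\partial\alpha$ is a character $\chi$ of $K$. By purity, $\alpha-(\chi,\Delta)$ lies in $\Br V_K=\Br K$. Since $\partial(\chi,\Delta)=\chi$, the description of the kernel follows.

Suppose $\rho(\alpha)\ne0$. The character $2\theta$ is unramified, hence zero, so $\theta=(\phi)$ for a rational function $\phi$ whose divisor is congruent to $B$ modulo $2$. Thus $B$ is divisible by $2$ in $\Pic I_{\overline K}$. On the other hand the dualizing sheaf of $D$ is trivial, so $-K_I$ is the class of the conductor divisor of $\nu$. The conductor has multiplicity $1$ along $B$, because $D$ has normal crossings at the generic point of $\nu(B)$. For $Z\ne B$, let $A$ be the local ring of $D_{\overline K}$ at the generic point of $\nu(Z)$. It is Gorenstein, and its normalization $\widetilde A$ is a discrete valuation ring with the same residue field. The multiplicity of the conductor along $Z$ is therefore $2\operatorname{length}(\widetilde A/A)$. So $B\equiv K_I$ modulo $2$, and $(n+1)d$ is even by \eqref{eqn-canonical}.
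\end{proof}

\begin{pg}[The local systems $\ms{E}_\ell$]\label{pg-E}
Assume that $(n+1)d$ is even. Set $N:=1$ if $n$ is odd and $N:=2$ if $n$ is even. For an odd prime $\ell$ we define an orthogonal $\F_\ell$-local system $\ms{E}_\ell$ on $\ms{X}_{n,d,\Z[1/N\ell]}$.

If $n$ is odd, let $\ms{E}_\ell:=\mathrm{R}^{n-1}\pi_*\F_\ell(\frac{n-1}2)$, where $\pi$ is the universal hypersurface, equipped with the cup product.

If $n$ is even, then $d$ is even. The double covers $y^2=f$ of $\PP^n$ form a smooth proper family $\pi$ over $[U/G_{d/2}]_{\Z[1/2]}$. Let $\ms{E}^-$ be the part of $\mathrm{R}^n\pi_*\F_\ell(\frac n2)$ on which the covering involution acts by $-1$. By Poincar\'e duality, its rank has the same parity as the Euler characteristic of the anti-invariant cohomology. That is the Euler characteristic of $\PP^n\setminus\{f=0\}$, namely $\sum_{i=0}^n(1-d)^i$, which is odd. The kernel $\mu_2$ of $G_{d/2}\to G_d$ acts through the covering involution, so it acts trivially on $\ms{E}^-\otimes\det\ms{E}^-$. Hence this local system descends to $[U/G_d]$, and we call the result $\ms{E}_\ell$.

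In both cases let $\beta_\ell\in\Br\ms{X}_{n,d,\Z[1/N\ell]}$ be the image of $w(\ms{E}_\ell)$ under $\Z/(2)\to\G_m$. Then $2\beta_\ell=0$.
\end{pg}

From now on we apply $\rho$ to a class on $[U/G_r]_K$ by first pulling it back to $U_K$.

\begin{lemma}\label{lem-lower}
We have $\rho(\beta_\ell)\ne0$.
\end{lemma}

\begin{proof}
The class is defined over $\Q$, so by Lemma \ref{lem-upper} it is enough to show that it is nonzero on $U_\C$. Since $\Pic U_\C=0$, the map $\H^2(U(\C),\Z/(2))\to\Br U_\C$ is injective. We must therefore show that $w(\ms{E}_\ell)\ne0$ on $U(\C)$.

Near a form whose singular locus consists of two nodes, write $\Delta=st$ with $s,t$ part of a system of analytic coordinates. Consider a small torus $S^1\times S^1\subset U(\C)$ on which $|s|$, $|t|$ and the other coordinates are constant. By the Picard--Lefschetz formula, the two circles act on the middle cohomology of the fibre of $\pi$ by the reflections $s_1,s_2$ in the two vanishing cycles. These cycles have self-intersection $\pm2$ and disjoint supports. When $n$ is even they are anti-invariant, since $y\mapsto-y$ reverses the orientation of each vanishing sphere. So the circles act on $\ms{E}_\ell$ by $s_1,s_2$ if $n$ is odd, and by $-s_1,-s_2$ if $n$ is even. The value of $w(\ms{E}_\ell)$ on the torus is the commutator of lifts of these two elements, which is nontrivial by \ref{pg-sw}.
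\end{proof}

\begin{proposition}\label{prop-field}
Let $r\mid d$, and let $e,m,\gamma,\delta$ be as in \ref{pg-hyp}. If $(n+1)d$ is even, let $\beta\in\Br[U/G_r]_K$ be any class with $2\beta=0$ and $\rho(\beta)\ne0$, for instance the pullback of $\beta_\ell$. Then $\gamma$ has order $e$, and every element of $\Br[U/G_r]_K$ can be written uniquely as
\begin{equation}\label{eqn-normal-form}
\alpha=c+a\gamma+(\chi,\delta)+b\beta
\end{equation}
with $c\in\Br K$, $a\in\Z/(e)$, $\chi\in\H^1(K,\Z/(m))$ and $b\in\Z/(2)$. The last term is omitted if $(n+1)d$ is odd.
\end{proposition}

\begin{proof}
Write $G:=G_{r,K}$. As in \cite[\S6]{San81} and \cite{Shi19}, we use descent along the torsor $U_K\to[U/G_r]_K$, in the form of the spectral sequence
\[
\mathrm{E}_1^{p,q}=\H^q(G^p\times U_K,\G_m)\implies\H^{p+q}([U/G_r]_K,\G_m).
\]
By Rosenlicht's lemma, a unit on $G^p\times U_K$ is the product of a constant, a character of $G^p$ and a power of $\Delta$. The row $q=0$ thus has a filtration whose graded pieces come from the constant cosimplicial groups $K^\times$ and $\Z$ and from $\operatorname{Hom}(G^\bullet,\G_m)$. These have no cohomology in degrees above $1$, so $\mathrm{E}_2^{2,0}=0$. The group $\mathrm{E}_1^{1,1}$ is a quotient of $\Pic G$, and $\Pic G$ is the cokernel of restriction of characters from $\GL_{n+1}$ to $\mu_r$, which is $\Z/(e)$. Hence the kernel of
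\begin{equation}\label{eqn-pullback}
\Br[U/G_r]_K\to\Br U_K
\end{equation}
has at most $e$ elements.

This kernel contains $\gamma$. Let $\zeta\in\overline K$ be a primitive $e$th root of unity. The matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^n)$ and the cyclic permutation of the coordinates both fix the Fermat form, and their commutator is the scalar $\zeta^{\pm1}\in\mu_r$. They generate a finite abelian subgroup $A$ of $G(\overline K)$. The pullback of $\gamma$ to $\Br(\mathrm{B}A_{\overline K})=\H^2(A,\overline K{}^\times)$ has a commutator pairing which takes the value $\zeta$. So the order of $\gamma$ is divisible by $e$, and the kernel of \eqref{eqn-pullback} is cyclic of order $e$, generated by $\gamma$.

By Lemma \ref{lem-upper}, it remains to show that if $(\chi,\Delta)$ is in the image of \eqref{eqn-pullback}, with $\chi\in\H^1(K,\Q/\Z)$, then $m\chi=0$. The two pullbacks of such a class to $G\times U_K$ agree, so $(m\chi,\psi)=0$ there. The character $\psi$ is primitive in the character lattice of a split maximal torus of $G$, so there is a cocharacter $\lambda$ with $\psi\circ\lambda=\operatorname{id}$. Restrict along $\lambda$ and a $K$-point of $U$, and take the residue at $0\in\A^1$. This gives $m\chi=0$.
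\end{proof}

Multiplying $\Delta$ by a nonzero constant changes $(\chi,\delta)$ by an element of $\Br K$. The proposition therefore holds for either sign of $\Delta$, and for the class $\delta$ on $\ms{H}_g$ chosen in \ref{pg-ell}.

\section{Restriction to lines}\label{sec-lines}

Let $F$ be a finite extension of $\Q_p$, with ring of integers $\OO$ and uniformizer $\varpi$. In what follows $F'$ denotes a finite unramified extension of $F$, and $\OO'$ its ring of integers.

\begin{lemma}\label{lem-line}
Let $P\in\OO[t]$ be nonzero modulo $\varpi$. Write $P=P_0P_1$, where $P_0$ is monic and $P_1$ is a nonzero constant modulo $\varpi$. Let $\alpha\in\Br\OO[t,1/P]$, and let $\chi_x$ be the residue of $\alpha$ at a closed point $x\in\A^1_F$. Then
\[
\sum_{P_0(x)=0}\chi_x(u(x))=0\qquad\text{for every }u\in(\OO[t]/(P_0))^\times .
\]
\end{lemma}

\begin{proof}
By the Faddeev sequence \cite[\S1.5]{CTS21}, there is $c\in\Br F$ such that
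\[
\alpha_F=c+\sum_{P(x)=0}\Cor_{F(x)/F}(\chi_x,t-x).
\]
For an even integer $M>\deg P_0$, let $Q=t^M+q$ be the polynomial over $\OO$ with $\deg q<\deg P_0$ and $Q\equiv u\pmod{P_0}$. If $y$ is a root of $Q$, then $y$ is integral and $P(y)$ is a unit. So $\alpha(y)$ lies in $\Br\OO_{F(y)}=0$. Summing the local invariants of $\alpha(y)$ over the divisor of $Q$, with multiplicities, we obtain
\[
0=M\inv_F(c)+\sum_{P(x)=0}\chi_x(Q(x)).
\]
Choose $M$ divisible by the orders of $c$ and of all the $\chi_x$. A root $x$ of $P_1$ has $|x|>1$, so $Q(x)/x^M$ tends to $1$ as $M$ grows. For large $M$ we thus have $\chi_x(Q(x))=M\chi_x(x)=0$ at these roots. At the roots of $P_0$ we have $Q(x)=u(x)$.
\end{proof}

\begin{lemma}\label{lem-smooth-point}
Let $W$ be an affine space over $\OO$, let $P\in\OO[W]$, and let $\alpha\in\Br W[1/P]$. Let $\theta$ be the residue of $\alpha_F$ along the smooth locus of the divisor $P=0$. If $x\in W(\OO')$ satisfies $P(x)=0$ and $dP(x)\not\equiv0\pmod\varpi$, then $\theta(x)\in\H^1(F',\Q/\Z)$ is unramified.
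\end{lemma}

\begin{proof}
Choose an integral vector $w$ on which $dP(x)$ takes a unit value, and restrict $\alpha$ to the line $x+tw$ over $\OO'$. The line meets the divisor transversally at $t=0$, so the residue there is $\theta(x)$. Since $0$ is a simple root of $P(x+tw)$ modulo $\varpi$, it splits off a direct factor $\OO'$ of the ring $\OO'[t]/(P_0)$ of Lemma \ref{lem-line}. Apply that lemma to units $u$ which equal $1$ on the complementary factor. It shows that $\theta(x)$ vanishes on $(\OO')^\times$.
\end{proof}

\section{The case of odd residue characteristic}\label{sec-odd}

We first adjust $\beta_3$ so that it is defined at the prime $3$.

\begin{lemma}\label{lem-beta}
Suppose $(n+1)d$ is even, and let $N$ be as in \ref{pg-E}. There is a class $\beta\in\Br\ms{X}_{n,d,\Z[1/N]}$ with $2\beta=0$ and $\rho(\beta)\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-lower} and Proposition \ref{prop-field}, over $\Q$ we have
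\[
\beta_3=\beta_5+c+a\gamma+(\chi,\delta)
\]
with $2c=0$ and $2\chi=0$. Let $c'$ be either $0$ or the quaternion class $(-1,-3)$, chosen so that $c-c'$ is unramified at $3$. Let $\chi'$ be either $0$ or $(-3)$, chosen so that $\chi-\chi'$ is unramified at $3$. (If $\chi'\ne0$, then $\chi\ne0$, so $m$ is even.) Both $c'$ and $\chi'$ are unramified at all primes other than $3$. Set
\[
\beta:=\beta_3-c'-(\chi',\delta)=\beta_5+(c-c')+a\gamma+(\chi-\chi',\delta).
\]
The first expression extends over $\Z[1/3N]$ and the second extends at $3$. Now apply Lemma \ref{lem-local}.
\end{proof}

\begin{pg}[Notation]\label{pg-notation}
For the rest of the paper, $R=\OO_{K,S}$ and $\ms{Y}$ is either $\ms{X}_{n,d,R}$ or $\ms{H}_{g,R}$. We take $\beta$ as in Lemma \ref{lem-beta}. In the hyperelliptic case we pull it back along $\ms{H}_{g,\Z[1/2]}\to\ms{X}_{1,2g+2}$. Every $\alpha\in\Br\ms{Y}_K$ then has coordinates $(c,a,\chi,b)$ given by \eqref{eqn-normal-form}.

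We say that $\ms{Y}$ is of \emph{even type} if $\ms{Y}=\ms{X}_{n,d,R}$ with $n$ odd, and of \emph{odd type} otherwise. This is the parity of the dimension of the varieties being parametrized. The class $\gamma$ extends at every prime. The class $\beta$ extends at every odd prime, and at every prime if $\ms{Y}$ is of even type.
\end{pg}

\begin{lemma}\label{lem-constant}
A class $c\in\Br K$, pulled back to $\ms{Y}_K$, extends at $v$ if and only if $\inv_v(c)=0$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. The fibres of $U$ and $U'$ are nonempty open subsets of affine spaces. So $\ms{Y}$ has points over the ring of integers of the unramified extension of $K_v$ of any sufficiently large degree $j$. If $c$ extends at $v$, then $j\inv_v(c)=0$ for all these $j$.
\end{proof}

\begin{lemma}\label{lem-cyclic}
Assume that $v\nmid2$ or that $\ms{Y}$ is of odd type. Then $c+(\chi,\delta)$ extends at $v$ if and only if $\chi$ is unramified at $v$ and $\inv_v(c)=0$.
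\end{lemma}

\begin{proof}
By \ref{pg-cyclic} and Lemma \ref{lem-constant}, we need only show that $\chi$ is unramified if the class extends. Set $F:=K_v$. Let $(W,P)$ be $(V',\Delta')$ if $\ms{Y}=\ms{H}_{g,R}$ and $v\mid2$, and $(V,\Delta)$ otherwise. The class pulls back to an element of $\Br W_\OO[1/P]$ with residue $\chi$. By Lemma \ref{lem-crossing}, $P$ has a crossing $P|_T=st$ in the residue characteristic of $v$. For a suitable $\OO'$ there is an $\OO'$-point of $T$ at which $s=0$ and $t$ is a unit. By Lemma \ref{lem-smooth-point}, applied to its image in $W$, the restriction of $\chi$ to $F'$ is unramified. Since $F'/F$ is unramified, so is $\chi$.
\end{proof}

\begin{proposition}\label{prop-odd}
If $v\nmid2$, then $\alpha$ extends at $v$ if and only if $\chi$ is unramified at $v$ and $\inv_v(c)=0$.
\end{proposition}

\begin{proof}
Subtract $a\gamma+b\beta$, which extends at $v$, and apply Lemma \ref{lem-cyclic}.
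\end{proof}

\section{The case of residue characteristic $2$}\label{sec-two}

We keep the notation of \ref{pg-notation}. Let $v$ be a prime of $R$ above $2$, and set $F:=K_v$. In odd type the discriminant still has a crossing in characteristic $2$, and this crossing obstructs $\beta$. In even type $\beta$ extends, and so do certain cyclic classes with ramified $\chi$.

\begin{proposition}\label{prop-two-odd}
If $\ms{Y}$ is of odd type, then $\alpha$ extends at $v$ if and only if $b=0$, $\chi$ is unramified at $v$, and $\inv_v(c)=0$.
\end{proposition}

\begin{proof}
In view of Lemma \ref{lem-cyclic}, it suffices to show that a class $\alpha$ with $b=1$ cannot extend at $v$. Suppose that it does. Let $(W,P)$ be $(V,\Delta)$ for hypersurfaces and $(V',\Delta')$ for hyperelliptic curves, and pull $\alpha$ back to $W_\OO[1/P]$. Its residue is $\theta=\chi+\theta_0$, where $\theta_0$ is the residue of $\beta$ and has order $2$.

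Let $P|_T=st$ be a crossing in characteristic $2$, base changed to $\OO$. Let $Z\subset T$ be the smooth $\OO$-scheme $s=0$, and let $z$ be a closed point of its special fibre at which $t=0$. The character $\theta_0$ is unramified on $Z_F\setminus\{t=0\}$, which maps to the smooth locus of the divisor $P=0$. Along $t=0$ this divisor has two branches. By \ref{pg-incidence}, the only locus of codimension $2$ in $V_F$ where this happens is $\nu(B)$. (Recall that $V'_F\simeq V_F\times\A^{g+2}$.) Since $\rho(\beta)\ne0$, the character $\theta_0$ is ramified along $t=0$. The local ring $\OO_{Z,z}$ is factorial, so after shrinking $Z$ around $z$ we have
\[
\theta_0=(\varpi^i\,u\,t)
\]
for an integer $i$ and a unit $u$ on $Z$.

The morphism $\phi:=ut:Z\to\A^1_\OO$ is smooth at $z$. It is therefore also smooth at some closed point of the special fibre where $t\ne0$. By Hensel's lemma, for a suitable $\OO'$ this point has two lifts $x,x'\in Z(\OO')$ with
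\[
\phi(x')=(1+\varpi)\phi(x).
\]
At both lifts $P=0$, and $dP=t\,ds$ is nonzero modulo $\varpi$. By Lemma \ref{lem-smooth-point}, the character $\theta(x')-\theta(x)=(1+\varpi)$ of $F'$ is unramified. But $\sqrt{1+\varpi}-1$ is a root of the Eisenstein polynomial $y^2+2y-\varpi$. This is a contradiction.
\end{proof}

Now let $n$ be odd. Then $m$ is even, and we write $\delta_2$ for the image of $\delta$ in $\H^1(\ms{X}_{n,d,\Q},\mu_2)$. It is the class of the double cover defined by $\sqrt\Delta$. The next lemma is due to T.~Saito \cite{Sai12}, who also determines the sign. We include the short argument.

\begin{lemma}\label{lem-sign}
For one choice of the sign of $\Delta$, the class $\delta_2$ extends to a class $\eta\in\H^1_{\text{\'et}}(\ms{X}_{n,d,\Z[1/3]},\Z/(2))$.
\end{lemma}

\begin{proof}
The double cover $\det\ms{E}_3$ is \'etale over $\ms{X}_{n,d,\Z[1/3]}$. It is nontrivial on $U_\C$, as the monodromy contains a reflection. Since $\Pic U_\Q=0$, it is given on $U_\Q$ by $\sqrt{\kappa\Delta}$ for a squarefree integer $\kappa$. It is unramified along the fibres over primes $p\ne3$, so $\kappa\in\{\pm1,\pm3\}$. Twisting by $(-3)$ if necessary, we may assume that $\kappa=\pm1$. Finally, a double cover of $\ms{X}_{n,d,\Q}$ is determined by its pullback to $U_\Q$, because $G_d$ is connected.
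\end{proof}

We fix this sign of $\Delta$.

\begin{proposition}\label{prop-two-even}
If $\ms{Y}$ is of even type, then $\alpha$ extends at $v$ if and only if $\chi$ vanishes on $(\OO^\times)^2(1+4\OO)$ and $\inv_v(c)=0$.
\end{proposition}

\begin{proof}
Since $\gamma$ and $\beta$ extend at $v$, we may assume that $\alpha=c+(\chi,\delta)$.

Suppose first that $\chi$ vanishes on $(\OO^\times)^2(1+4\OO)$. Its restriction to $\OO^\times$ is then the Hilbert symbol with some $u\in F^\times$. The unramified quadratic extension of $F$ is generated by the square root of an element of $1+4\OO$, so $u$ has even valuation. Changing $u$ by a square, we may take $u\in K^\times$ to be a unit at $v$. Then $\chi-(u)$ is unramified at $v$, and
\[
(\chi,\delta)=(\chi-(u),\delta)+(\eta,u).
\]
In the last term $u$ is viewed as a $\mu_2$-torsor over a neighbourhood of $v$. Both terms extend at $v$, by \ref{pg-cyclic} and Lemma \ref{lem-sign}. For such $\chi$, Lemma \ref{lem-constant} now shows that $\alpha$ extends at $v$ exactly when $\inv_v(c)=0$.

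It remains to prove that the condition on $\chi$ is necessary. Suppose that $\alpha$ extends at $v$. By Lemma \ref{lem-pencil}, there is a line in $V_{\OO'}$ on which $\Delta$ restricts to a polynomial $P$ that equals $t(t-\tau)$ up to a unit of $\OO'[[t]]$, with $\tau\in4(\OO')^\times$. The ring $\OO'[t]/(P_0)$ of Lemma \ref{lem-line} then has the direct factor
\[
\OO'[t]/(t(t-\tau))\simeq\{(u_1,u_2)\in\OO'\times\OO' : u_1\equiv u_2\bmod4\}.
\]
The residue of $\alpha$ at $t=0$ and at $t=\tau$ is the restriction of $\chi$ to $F'$. So Lemma \ref{lem-line} gives $\chi(\mathrm{N}_{F'/F}(u_1u_2))=0$ for all units $u_1\equiv u_2\pmod4$. As $F'/F$ is unramified, the norm maps $(\OO')^\times$ onto $\OO^\times$ and $1+4\OO'$ onto $1+4\OO$ \cite[V, \S2]{Ser79}. Hence $\chi$ vanishes on $(\OO^\times)^2(1+4\OO)$.
\end{proof}

\begin{pg}[Proof of Theorems \ref{thm-R} and \ref{thm-H}]
By Lemma \ref{lem-local}, $\Br\ms{Y}$ is the group of classes \eqref{eqn-normal-form} which extend at every prime of $R$. Propositions \ref{prop-odd}, \ref{prop-two-odd} and \ref{prop-two-even} impose separate conditions on the four coordinates. They require that $c\in\Br R$, and they leave $a$ free. They require that $\chi\in\H^1_{\text{\'et}}(R,\Z/(m))$ in odd type, and that $\chi\in\Gamma(R)$ in even type. The coordinate $b$ is present when $(n+1)d$ is even. It must vanish if $\ms{Y}$ is of odd type and $R$ has a prime above $2$, and it is free otherwise. This proves Theorem \ref{thm-R}. With the values of $e$ and $m$ from \ref{pg-ell}, it also gives the isomorphism in Theorem \ref{thm-H}. The statements there about $R=\Z$ follow because $\Br\Z=0$ and $\Spec\Z$ is simply connected. \qed
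\end{pg}

\begin{pg}[Proof of Theorem \ref{thm-Z}]
If $n$ is even, then $\Gamma(\Z)=0$ and $\sigma=0$. If $n$ is odd, then $\sigma=1$, and by the Kronecker--Weber theorem $\Gamma(\Z)$ is the group of characters of conductor dividing $4$, which has order $2$. In the first case $\Br\ms{X}_{n,d,\Z}$ is generated by $\gamma$, and in the second by $\gamma$, $(\eta,-1)$ and $\beta$. \qed
\end{pg}

\appendix

\section{Forms with prescribed singularities}\label{sec-app}

We need two kinds of singular forms in positive characteristic, where Bertini's theorem is not available, so we obtain them by counting dimensions. The coordinate points of $\PP^n$ are denoted $e_0,\dots,e_n$.

\begin{lemma}\label{lem-two-nodes}
Let $k$ be an algebraically closed field, and assume that $n$ is even if $k$ has characteristic $2$. A general form of degree $d$ singular at $e_0$ and $e_1$ has nodes at these two points and no other singular point.
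\end{lemma}

\begin{proof}
The forms in question make up the linear space $L$ in which the coefficients of $x_0^{d-1}x_i$ and $x_1^{d-1}x_i$ vanish for all $i$. Let $\Lambda$ be the line through $e_0$ and $e_1$. A point outside $\Lambda$ can be moved to $e_2$ by a change of coordinates fixing $e_0$ and $e_1$. Singularity there means that the $n+1$ coefficients of the monomials $x_2^{d-1}x_i$ vanish, and these coefficients are unconstrained in $L$. The point varies in dimension $n$, so a general member of $L$ is smooth outside $\Lambda$.

Suppose $d\ge4$. A general member restricts on $\Lambda$ to $x_0^2x_1^2$ times a general binary form, so its only singular points on $\Lambda$ are $e_0$ and $e_1$. Its quadratic part at each of them is a general quadratic form in $n$ variables, and so has invertible Hessian.

Suppose $d=3$, so that $n\ge2$. The members of $L$ are the forms
\[
x_0x_1l+x_0q_0+x_1q_1+c,
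\]
where $l,q_0,q_1,c$ are forms in $x_2,\dots,x_n$. If $l\ne0$, the singular points on $\Lambda$ are given by $x_0x_1=0$. The quadratic part at $e_0$ is $x_1l+q_0$. It has invertible Hessian when $l=x_2$ and $q_0$ is a form in $x_3,\dots,x_n$ with invertible Hessian, and hence for a general member. The point $e_1$ is treated in the same way.
\end{proof}

\begin{lemma}\label{lem-pencil}
Let $n$ be odd, and let $\OO$ be the ring of integers of a finite extension of $\Q_2$. Over a finite unramified extension $\OO'$ of $\OO$ there are a form $f_0$ of degree $d$ and an element $\tau\in4(\OO')^\times$ such that $\Delta(f_0-tx_0^d)$ equals $t(t-\tau)$ up to a unit of $\OO'[[t]]$.
\end{lemma}

\begin{proof}
Put $z:=x_n$ and $Q:=x_1x_2+\dots+x_{n-2}x_{n-1}+z^2$. Over $\overline{\F}_2$, consider
\[
f=x_0^{d-2}Q+x_0^{d-3}z^3+c(x_1,\dots,x_n),
\]
where $c$ is a form of degree $d$. One of $d-2$ and $d-3$ is odd, so $\partial f/\partial x_0$ is a nonzero polynomial, and it does not depend on $c$. The singular points of $f$ lie in its zero set, which has dimension $n-1$. Singularity at a given point other than $e_0$ prescribes the $1$-jet of $c$ at a point of $\PP^{n-1}$, which amounts to $n$ independent conditions. So for general $c$ the only singular point of $f$ is $e_0$, and the coefficient of $x_0^{d-3}z^3$ in $f$ is nonzero. Lift such a $c$ to some $\OO'$, and let $f_0$ be the resulting form.

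Work in the formal neighbourhood of $e_0$ in the chart $x_0=1$. The equations $\partial f_0/\partial x_i=0$ for $1\le i<n$ have a unique solution $x_i=\varphi_i(z)$, and $\varphi_i\in z^2\OO'[[z]]$. Substituting it into $f_0$ gives a power series
\[
z^2+uz^3+\cdots,\qquad u\in(\OO')^\times .
\]
The critical scheme of $f_0$ is defined by the derivative $z(2+3uz+\cdots)$ of this series. It is therefore $\Spec\OO'[[z]]/(z(z-z_1))$ for some $z_1\in2(\OO')^\times$. The critical values are $0$ and $\tau:=z_1^2(1+uz_1+\cdots)$, and $\tau\in4(\OO')^\times$.

Let $A$ be the henselization of $V_{\OO'}$ at the reduction of $f_0$. Let $Z$ be the connected component through $e_0$ of the critical scheme, in the chart $x_0=1$, of the universal form over $A$. It is finite over $A$, and it is flat because it is a complete intersection. Let $J\in A$ be the norm from $Z$ of the universal form. The singular locus of the universal hypersurface is proper over $A$, with closed fibre supported at $e_0$. Hence $J$ and $\Delta$ have the same zero set in $\Spec A$. Since $\Delta$ is squarefree in $A$, it divides $J$.

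On the line $f_0-tx_0^d$ the scheme $Z$ does not depend on $t$, and $J$ restricts to $t(t-\tau)$. Thus $\Delta(f_0-tx_0^d)$ divides $t(t-\tau)$ in $\OO'[[t]]$. It vanishes at the distinct points $t=0$ and $t=\tau$, so the quotient is a unit.
\end{proof}

\begin{thebibliography}{DLP24}

\bibitem[AM20]{AM20} B.~Antieau and L.~Meier, \emph{The Brauer group of the moduli stack of elliptic curves}, Algebra Number Theory \textbf{14} (2020).

\bibitem[AM72]{AM72} M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972).

\bibitem[AV04]{AV04} A.~Arsie and A.~Vistoli, \emph{Stacks of cyclic covers of projective spaces}, Compos. Math. \textbf{140} (2004).

\bibitem[BI24]{BI24} S.~Bartling and K.~Ito, \emph{Vanishing of Brauer groups of moduli stacks of stable curves}, arXiv:2412.20435.

\bibitem[BN23]{BN23} M.~Bright and R.~Newton, \emph{Evaluating the wild Brauer group}, Invent. Math. \textbf{234} (2023).

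\bibitem[BO74]{BO74} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974).

\bibitem[CTS21]{CTS21} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[Dem12]{Dem12} M.~Demazure, \emph{R\'esultant, discriminant}, Enseign. Math. (2) \textbf{58} (2012).

\bibitem[DLP21]{DLP21} A.~Di Lorenzo and R.~Pirisi, \emph{Brauer groups of moduli of hyperelliptic curves via cohomological invariants}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[DLP24]{DLP24} A.~Di Lorenzo and R.~Pirisi, \emph{The Brauer groups of moduli of genus three curves, abelian threefolds and plane curves}, arXiv:2402.06620.

\bibitem[Gro68]{Gro68} A.~Grothendieck, \emph{Le groupe de Brauer III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[HP26]{HP26} M.~Hartlieb and W.~Pi, \emph{Brauer groups of smooth loci in linear systems and torsors over Jacobians of plane curves}, arXiv:2606.11842.

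\bibitem[Liu96]{Liu96} Q.~Liu, \emph{Mod\`eles entiers des courbes hyperelliptiques sur un corps de valuation discr\`ete}, Trans. Amer. Math. Soc. \textbf{348} (1996).

\bibitem[LL78]{LL78} O.~A.~Laudal and K.~L{\o}nsted, \emph{Deformations of curves I. Moduli for hyperelliptic curves}, in: Algebraic geometry (Troms{\o}, 1977), Lecture Notes in Math. 687, Springer, 1978.

\bibitem[Sai12]{Sai12} T.~Saito, \emph{The discriminant and the determinant of a hypersurface of even dimension}, Math. Res. Lett. \textbf{19} (2012).

\bibitem[Sai13]{Sai13} T.~Saito, \emph{The second Stiefel--Whitney classes of $\ell$-adic representations of cohomology}, J. Reine Angew. Math. \textbf{681} (2013).

\bibitem[San81]{San81} J.-J.~Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. \textbf{327} (1981).

\bibitem[Ser79]{Ser79} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

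\bibitem[Ser84]{Ser84} J.-P.~Serre, \emph{L'invariant de Witt de la forme $\mathrm{Tr}(x^2)$}, Comment. Math. Helv. \textbf{59} (1984).

\bibitem[Shi19]{Shi19} M.~Shin, \emph{The Brauer group of $\ms{M}_{1,1}$ over algebraically closed fields of characteristic $2$}, arXiv:1705.01657.

\end{thebibliography}

\end{document}
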